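\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\OO}{\mathcal O}

\title{K\"ahler Twistor Spaces without Contact Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In every dimension $4n\geq 8$ we construct compact quaternionic orbifolds
with $b_2=0$ whose twistor spaces are Fano but have no contact structure.
Thus Hitchin's theorem on K\"ahler twistor spaces has no orbifold analogue in
these dimensions, and a hypercomplex Vaisman manifold need not be locally
conformally hyper-K\"ahler. The problem for smooth quaternionic manifolds is
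left open, but we show that a K\"ahler twistor space imposes many of the
topological restrictions known in the quaternionic-K\"ahler case.
\end{abstract}

\begin{flushright}
\emph{Trasumanar significar per verba\\
non si poria; per\`o l'essemplo basti}\\[1ex]
Dante, \emph{Paradiso} I, 70--71
\end{flushright}

Suppose that a $4n$-manifold $M$ carries a torsion-free connection whose
holonomy lies in $GL(n,\HH)\cdot Sp(1)$. We may ask whether the $Sp(1)$ factor
is needed, and whether the connection preserves a metric. The answers
distinguish four geometries:

\begin{center}
\begin{tabular}{|c||c|c|}\hline
 & no metric required & with a metric\\ \hline\hline
without $Sp(1)$ & hypercomplex & hyper-K\"ahler\\ \hline
with $Sp(1)$ & quaternionic & quaternionic-K\"ahler\\ \hline
\end{tabular}
\end{center}

\noindent
Each has a twistor space $Z$, a complex manifold fibered in rational curves
over $M$.

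Two well-known theorems pass from the left column to the right by means of an
auxiliary K\"ahler metric. Hitchin \cite{H} proved that a compact
half-conformally flat $4$-manifold with K\"ahler twistor space is the standard
$S^4$ or $\C\PP_2$. In particular, it is conformally Einstein. Verbitsky
\cite{V} proved that if one complex structure of a compact hypercomplex
manifold admits a K\"ahler metric, then it admits a hyper-K\"ahler metric.

The higher-dimensional form of Hitchin's problem asks whether a compact
quaternionic space with K\"ahler twistor space must be quaternionic-K\"ahler.
Such a metric would give $Z$ a holomorphic contact structure. The recent
preprints \cite{O,HLW} classify Fano contact manifolds, but they take the
contact structure as a hypothesis.

For orbifolds the answer is negative in dimension four. Van Coevering
\cite{vC1,vC2} studied deformations of the twistor spaces of toric Einstein
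$4$-orbifolds which destroy the contact structure; these require $b_2\geq2$.
See also \cite{PP} for deformations of the associated hypercomplex manifolds.
For smooth $M$, however, the difficult case is $b_2=0$, as Theorem B below
shows, and one might hope that this condition restores Hitchin's conclusion.
Our main result is that, for orbifolds, it does not.

\begin{main}[Existence Theorem]
For every $n\geq2$ there exist:
\begin{itemize}
\item[(i)] a compact quaternionic $4n$-orbifold $M$ with $b_2(M)=0$ whose
twistor space is Fano and has no holomorphic contact structure, so that $M$
has no compatible quaternionic-K\"ahler metric;
\item[(ii)] a smooth compact hypercomplex $(4n+4)$-manifold each of whose
complex structures admits a Vaisman metric, while none of them underlies a
locally conformally hyper-K\"ahler structure.
\end{itemize}
\end{main}

The construction uses Joyce's observation \cite{J} that a hypercomplex quotient
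can be formed with a map which is not the true moment map. We apply it to a
hyper-K\"ahler quotient by $SU(2)$ which belongs to the family of isolated
symplectic singularities studied by Hanany, Kumaran, Liu and Schedler
\cite{HKLS}.

This falls short of settling Hitchin's problem for smooth $M$. In that case we
prove the following.

\begin{main}[Topological Restrictions]
Let $M$ be a compact connected quaternionic $4n$-manifold, $n\geq 2$, with
twistor space $Z$.
\begin{itemize}
\item[(i)] If $Z$ is bimeromorphic to a K\"ahler manifold, then
$h^{p,q}(Z)=0$ for $p\neq q$, the odd Betti numbers of $M$ vanish, and $M$ is
formal.
\item[(ii)] If $Z$ is K\"ahler, then $M$ is simply connected and has definite
intersection form. Either $M$ is the standard $\HH\PP_n$ or $Gr_2(\C^{n+2})$,
or $\pi_2(M)$ is finite of even order. For each $n$, only finitely many
homeomorphism types occur.
\end{itemize}
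\end{main}

For positive quaternionic-K\"ahler manifolds, the vanishing statements are due
to Salamon \cite{S1} and formality to Amann and Kapovitch \cite{AK}. The
statement on $\pi_2$, and finiteness even up to homothety, are due to LeBrun
and Salamon \cite{L,LS}. Part (i) may also be compared with Campana's work on
twistor spaces bimeromorphic to K\"ahler manifolds \cite{C}. Our proof of (i)
uses the real structure of $Z$ in place of a vanishing theorem. In (ii) we
follow the use of Mori theory and boundedness in \cite{L}.

\section{Preliminaries}

\begin{defn}
A quaternionic structure on $M^{4n}$, $n\geq2$, is a rank three bundle
$Q\subset{\rm End}(TM)$, locally spanned by triples $I,J,K$ obeying the
quaternion relations, which is preserved by a torsion-free connection. It is
hypercomplex if a global parallel triple is given. A compatible
quaternionic-K\"ahler metric is a metric of non-zero scalar curvature,
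Hermitian for $I,J,K$, whose Levi-Civita connection preserves $Q$.
\end{defn}

\begin{thm}[Salamon \cite{S1,S2}]\label{tw}
The unit sphere bundle $\wp:Z\to M$ of $Q$ is a complex $(2n+1)$-manifold. Its
fibers are rational curves with normal bundle $\OO(1)^{\oplus2n}$, and the
antipodal map $\sigma$ is anti-holomorphic. These data determine the
quaternionic structure. A compatible quaternionic-K\"ahler metric induces a
holomorphic contact structure on $Z$, that is, a holomorphic $1$-form $\theta$
with values in a line bundle such that $\theta\wedge(d\theta)^n$ is nowhere
zero.
\end{thm}

These statements are local on $M$, and so hold for orbifolds.

A \emph{Vaisman metric} is a locally conformally K\"ahler metric with non-zero
parallel Lee form. If $dr^2+r^2g_S$ is a K\"ahler cone metric, then dividing it
by $r^2$ gives a Vaisman metric on the quotient by a dilation.

\begin{thm}[Joyce \cite{J}]\label{joyce}
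Let a compact group $G$ act freely on a hypercomplex manifold, preserving
$I,J,K$. Let $\mu=(\mu_1,\mu_2,\mu_3)$ be a triple of equivariant maps to
$\g^*$ such that $Id\mu_1=Jd\mu_2=Kd\mu_3$. Suppose that, for each
$0\neq\xi\in\g$, the $1$-form $Id\langle\mu_1,\xi\rangle$ is non-zero on the
vector field of $\xi$ at every point of $\mu^{-1}(0)$. Then $\mu^{-1}(0)/G$ is
hypercomplex, its tangent spaces being identified with the maximal quaternionic
subspaces of those of $\mu^{-1}(0)$.
\end{thm}

When $G$ acts linearly on $\HH^{m+1}$ and $\mu$ is quadratic, the quotient just
described lies over Joyce's \emph{quaternionic quotient} of $\HH\PP_m$
\cite{J}. Dividing it by $\HH^*$ gives a quaternionic orbifold, and dividing it
by $\C^*$ gives the twistor space of that orbifold.

\section{Hypercomplex Quotients}

Fix $n\geq2$ and put $k=n+2\geq4$. Let $G=SU(2)$ and $G_\C=SL(2,\C)$, and let
$V_d$ be the space of binary forms of degree $d$ in $x,y$. Consider
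$$V=V_3\oplus V_1^{\oplus k},\qquad \dim_\C V=2k+4 .$$
Each summand is of quaternionic type. Thus $V$ is a flat hyper-K\"ahler
manifold $(V,g,I_1,I_2,I_3)$, with $I_1=i$, and the action is given by a
homomorphism $\rho:\g\to\mathfrak{sp}(V)$ to the compact symplectic algebra.

The off-diagonal block of $\mathfrak{sp}(V)$ joining $V_3$ to the first copy of
$V_1$ has complexification $V_3\otimes V_1=V_4\oplus V_2$. It therefore
contains a copy of the adjoint representation. Let
$\tau:\g\to\mathfrak{sp}(V)$ be an equivariant linear isomorphism onto this
copy. For $t\in\R$ set
$$\rho_t=\rho+t\tau,\qquad
\langle\mu^t_a(v),\xi\rangle=\tfrac12\, g(I_a\rho_t(\xi)v,v),\quad a=1,2,3 .$$
We always let $G$ act by $\rho$; only the map $\mu^t$ depends on $t$.

The map $\mu^t$ is equivariant, since $\rho_t$ is. For each $\xi$, the triple
$\langle\mu^t,\xi\rangle$ is the hyper-K\"ahler moment map of the Killing field
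$\rho_t(\xi)v$. Consequently the three forms $I_ad\langle\mu_a^t,\xi\rangle$
coincide, and equal $g(\rho_t(\xi)v,\cdot)$ up to a fixed sign. Define
$$P_t=(\mu^t)^{-1}(0)-\{0\},\qquad C_t=P_t/G,\qquad
Z_t=C_t/\C^*,\qquad M_t=C_t/\HH^* .$$
That $P_t$ is non-empty will follow from Lemma \ref{ci} and Proposition
\ref{cone}.

\begin{lem}\label{free}
The group $G$ acts freely on $P_0$.
\end{lem}
\begin{proof}
An element $\gamma\neq1$ is conjugate to ${\rm diag}(\lambda,\lambda^{-1})$ with
$\lambda\neq1$. Its fixed space in $V$ is either zero or the quaternionic line
spanned over $\C$ by $x^3$ and $y^3$. Let $v\neq0$ lie on this line, and let
$\xi$ generate the diagonal circle. Then $\rho(\xi)v$ is a non-zero vector of
the same line, orthogonal to $v$. It is thus a real combination of the $I_av$,
and so $\mu^0(v)\neq0$.
\end{proof}

\begin{prop}\label{hc}
For small $|t|$, the space $C_t$ is a smooth hypercomplex manifold of real
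dimension $4n+4$, and $M_t$ is a compact quaternionic $4n$-orbifold with
twistor space $Z_t$. The diffeomorphism types of $C_t$, $Z_t$ and $M_t$ do not
depend on $t$.
\end{prop}
\begin{proof}
Let $H_v$ be the orthogonal complement of $\HH\cdot\rho_t(\g)v$. When $t=0$ and
$v\in P_0$, Lemma \ref{free} and the usual theory of hyper-K\"ahler quotients
\cite{HKLR} give the following:
\begin{itemize}
\item the stabilizer of $v$ in $G$ is trivial;
\item $H_v$ has real codimension $12$, so that $d\mu^t$ is surjective at $v$;
\item $g(\rho_t(\xi)v,\rho(\xi)v)>0$ for $0\neq \xi\in\g$;
\item $\rho(\g_\C)v$ has complex dimension $3$ and meets $H_v$ only in $0$.
\end{itemize}
These conditions are open in $(t,v)$ and invariant under scaling of $v$. By
compactness of the unit sphere, they hold on all of $P_t$ for small $|t|$.
Theorem \ref{joyce} now applies, with $H_v$ as the tangent space of the
quotient.

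The equation $\mu^t(v)=0$ implies that $\HH v\subset H_v$, so $\HH^*$ acts
locally freely on $C_t$. The last assertion follows from Ehresmann's theorem,
applied $G\times Sp(1)$-equivariantly to the unit vectors of $P_t$.
\end{proof}

\section{Invariant Theory}

We next identify $C_t$, with the complex structure $I_1$, as an algebraic
variety. The map $\mu^t_\C=\mu_2^t+i\mu_3^t$ consists of three complex
quadratic forms. Let $N_t\subset V$ be their zero scheme, which is
$G_\C$-invariant.

Let $V^s$ be the set of vectors with closed $G_\C$-orbit and trivial
stabilizer. By Luna's slice theorem \cite{Lu}, it is Zariski open, is a union
of fibers of $V\to V/\!/G_\C$, and is a principal bundle over its image. Put
$N_t^s=N_t\cap V^s$.

A vector is \emph{unstable} if its orbit closure contains $0$. We use the
Kempf--Ness theorem \cite{KN}: a $G_\C$-orbit is closed iff it meets
$\{\mu_1^0=0\}$, the intersection is then a single $G$-orbit, and the
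$G_\C$-stabilizer of a point of this intersection is the complexification of
its $G$-stabilizer. In particular $P_0\subset V^s$. Set
$$R_t=\{v\neq 0\ :\ \mu_1^0(v)=0,\ \mu_\C^t(v)=0\},$$
so that $R_0=P_0$.

\begin{lem}\label{ci}
For small $|t|$, the cone $N_t$ is a normal irreducible complete intersection
of dimension $2k+1$. Its open subset $N_t^s$ is smooth, and $N_t-N_t^s$ has
codimension at least $3$.
\end{lem}
\begin{proof}
By compactness, the unit vectors of $R_t$ lie in any prescribed neighborhood of
those of $P_0$ once $|t|$ is small. Hence $R_t\subset V^s$, and $d\mu_\C^t$ is
surjective along $R_t$. If $v\in N_t$ is not unstable, its orbit closure meets
$R_t$, and so $v\in V^s$. It follows that $N_t^s=G_\C\cdot R_t$ is smooth of
codimension $3$ in $V$, and that $N_t-N_t^s$ consists of unstable vectors.

By the Hilbert--Mumford criterion, an unstable vector can be moved by $G_\C$ to
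one of the form
$$(ax^3+bx^2y,\ c_1x,\ldots,c_kx).$$
These vectors form a space of dimension $k+2$, invariant under a Borel
subgroup. The map $\mu^t_\C$ is not identically zero on this space, as one sees
by taking only $c_2$ non-zero. Therefore
$$\dim (N_t-N_t^s)\leq(k+1)+1=k+2 .$$
Every component of $N_t$ has dimension at least $2k+1$. So $N_t$ is a complete
intersection, and the unstable locus has codimension at least $k-1\geq3$.
Serre's criterion shows that $N_t$ is normal. Being a cone, it is connected,
and hence irreducible.
\end{proof}

We say that a form on $C_t$ has \emph{weight} $w$ if $\lambda\in\C^*$ multiplies
it by $\lambda^w$. The holomorphic Euler field is denoted by $E$.

\begin{prop}\label{cone}
For small $|t|$, the natural map $C_t\to N_t^s/G_\C$ is a biholomorphism. The
manifold $C_t$ carries a K\"ahler cone metric and a holomorphic volume form
$\nu$ of weight $2n+2$, and $Z_t$ is a Fano orbifold.
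\end{prop}
\begin{proof}
For small $|t|$ we have $P_t\subset N_t^s$. At $v\in P_t$, both $H_v$ and
$\rho(\g_\C)v$ are complex subspaces of $T_vN_t$. They are complementary, by the
conditions listed in the proof of Proposition \ref{hc}. The map is therefore a
local biholomorphism.

By Kempf--Ness, $N_t^s/G_\C=R_t/G$. After dividing by positive dilations we
obtain covering maps
$$C_t/\R^+\longrightarrow (R_t/G)/\R^+$$
of compact manifolds. Source and target form trivial families near $t=0$, the
maps depend continuously on $t$, and the map for $t=0$ is the identity. Each is
thus a homotopy equivalence, and so a covering of degree one.

The space $R_t/G$ is the K\"ahler quotient of $N_t^s$, with the metric induced
from $V$. Since $R_t$ is a cone and $G$ preserves the radius, the quotient
metric is a cone metric. Its base $Z_t$ is therefore a K\"ahler orbifold, on
which the orbifold line bundles of positive weight are positive.

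Finally, the Poincar\'e residue of the constant volume form of $V$ along the
three quadrics $\mu_\C^t$ is a $G_\C$-invariant volume form on $N_t^s$. It has
weight $(2k+4)-6=2n+2$. Contracting it with a basis of $\g_\C$ gives $\nu$. The
anti-canonical bundle of $Z_t$ thus has weight $2n+2$, and is positive.
\end{proof}

\begin{lem}\label{top}
For small $|t|$, we have $H^1(C_t,\Z/m)=0$ for every $m\geq 2$, and
$b_2(M_t)=0$.
\end{lem}
\begin{proof}
By Proposition \ref{hc} we may take $t=0$. Since $\mu^0_\C$ is a true moment
map, its derivative is surjective at $v$ unless $v$ is killed by a non-zero
element of $\g_\C$. A non-zero semi-simple element kills only $0$, since all
weights of $V$ are odd. The kernel of a non-zero nilpotent element is conjugate
to
$$\{(ax^3,c_1x,\ldots,c_kx)\},$$
on which $\mu^0_\C$ is not identically zero. The singular set of $N_0$
therefore has dimension at most $k+1$, and codimension at least $k\geq4$.

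A complete intersection which is regular in codimension $\leq3$ is locally
factorial \cite[XI, 3.14]{SGA}. As $N_0$ is a cone, its class group vanishes.
So $N_0^s$ has trivial Picard group, and its invertible regular functions are
constant. Since $G_\C$ has no characters, both statements descend to $C_0$. The
Kummer sequence now gives $H^1(C_0,\Z/m)=0$.

It also follows that a line bundle on $Z_0$ is determined by a character of
$\C^*$, so that $Z_0$ has Picard number one. As $Z_0$ is Fano,
$H^2(Z_0,\OO)=0$, and hence $b_2(Z_0)=1$. The Leray--Hirsch theorem, with
rational coefficients, gives $b_2(M_0)=0$.
\end{proof}

\section{The Existence Theorem}

From now on $t$ is small and \emph{non-zero}. The next lemma is the only place
where the second condition is used.

\begin{lem}\label{forms}
A holomorphic $1$-form on $C_t$ of weight $w\leq1$ is zero, and one of weight
$2$ is closed.
\end{lem}
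\begin{proof}
Pull the form back to a form $\theta$ on $N_t^s$, where we have the conormal
sequence
$$0\to\OO^{\oplus3}\to\OO\otimes V^*\to\Omega^1\to0 .$$
The Stein space $N_t$ is Cohen--Macaulay, and $N_t-N_t^s$ has codimension at
least $3$. Scheja's extension theorem \cite{Sch} therefore gives
$$H^0(N_t^s,\OO)=H^0(N_t,\OO),\qquad H^1(N_t^s,\OO)=0 .$$
Hence $\theta$ is the restriction of a holomorphic $1$-form on $V$. By averaging
over $G\times U(1)$, we may take the latter to be $G$-invariant and of weight
$w$. It is then zero if $w\leq0$. If $w=1$ it is an invariant constant
covector, and is again zero.

If $w=2$, then $\theta=A(v,dv)$ for an invariant bilinear form $A$ on $V$. Since
$\theta$ comes from the quotient, the quadratic forms
$$q_\xi(v)=A(v,\rho(\xi)v),\qquad \xi\in\g_\C,$$
vanish on $N_t$. As $N_t$ is reduced, they lie in the span of its three
equations. The map $\xi\mapsto q_\xi$ is equivariant, so Schur's lemma gives
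$$q_\xi=c\,\langle\mu^t_\C,\xi\rangle$$
for a constant $c$.

There is no invariant pairing between $V_3$ and $V_1$, so $q_\xi$ contains no
terms mixing these summands. The right-hand side does contain such terms,
coming from $t\tau(\xi)$, unless $c=0$. We conclude that $q_\xi=0$ for all
$\xi$.

Write $A=A_++A_-$ as a sum of symmetric and skew parts. Invariance gives
$A_+(v,\rho(\xi)v)=0$, and so $A_-(v,\rho(\xi)v)=0$ as well. Invariance also
shows that $A_-(u,\rho(\xi)v)$ is symmetric in $u$ and $v$. By polarization, it
vanishes identically. The vectors $\rho(\xi)v$ span $V$, and hence $A_-=0$. Thus
$\theta=\frac12d\,(A(v,v))$ is closed.
\end{proof}

\begin{prop}\label{nosymp}
The manifold $C_t$ has no holomorphic symplectic form.
\end{prop}
\begin{proof}
Suppose that $\omega$ were one, and let $\omega=\sum\omega_w$ be its Fourier
expansion under $U(1)\subset\C^*$. Each $\omega_w$ is closed, so Cartan's formula
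reads
$$w\,\omega_w=d(\iota_E\omega_w).$$
Lemma \ref{forms} thus shows that $\omega_w=0$ for all non-zero $w\leq2$. It
also gives $\iota_E\omega_0=0$, so that $\omega_0$ descends to the Fano orbifold
$Z_t$ and therefore vanishes.

Now write $\omega^{n+1}=f\nu$. Every weight occurring in $f$ is at least
$3(n+1)-(2n+2)>0$. Both $f$ and $1/f$ extend holomorphically to the normal
space $N_t$. The first fact gives $f(0)=0$ and the second $f(0)\neq0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
(i) Take $M=M_t$. By Propositions \ref{hc} and \ref{cone} and Lemma \ref{top},
it is a compact quaternionic orbifold with $b_2=0$ and Fano twistor space.

Suppose that $Z_t$ had a contact structure. Its pull-back to $C_t$ would be a
$1$-form $\theta$ with values in a line bundle $L$, satisfying
$$\theta\wedge(d\theta)^n=(\iota_E\nu)\otimes s$$
for a nowhere zero section $s$ of $L^{n+1}$. Since $H^1(C_t,\Z/(n+1))=0$, the
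section $s$ has an $(n+1)^{\rm st}$ root. Trivializing $L$ by this root makes
$\theta$ an ordinary $1$-form with $\theta\wedge(d\theta)^n=\iota_E\nu$. But then
$$(d\theta)^{n+1}=(2n+2)\,\nu ,$$
contrary to Proposition \ref{nosymp}. By Theorem \ref{tw}, $M$ therefore has no
compatible quaternionic-K\"ahler metric.

(ii) Let $X$ be the quotient of $C_t$ by the dilation $v\mapsto2v$. This is a
smooth compact hypercomplex manifold. The action of $Sp(1)$ permutes its
complex structures transitively, so it suffices to consider $I_1$. By
Proposition \ref{cone}, $(X,I_1)$ has a Vaisman metric.

A locally conformally hyper-K\"ahler structure having $I_1$ as one of its
complex structures would provide local holomorphic symplectic forms, differing
on overlaps by positive constant factors. Lemma \ref{top} implies that
$H^1(C_t,\R)=0$, so their pull-backs could be rescaled to a global symplectic
form on $C_t$. This again contradicts Proposition \ref{nosymp}.
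\end{proof}

\section{Other Results}

We now let $M$ be a smooth compact connected quaternionic $4n$-manifold,
$n\geq2$. Let $e\in H^2(Z,\Z)$ be the first Chern class of the vertical tangent
bundle $T_\wp$. An auxiliary quaternion-Hermitian metric on $M$ gives
$TZ/T_\wp$ a smooth non-degenerate skew form with values in $T_\wp$. Hence
$$c_1(Z)=(n+1)e .$$
The antipodal map reverses the orientation of the fibers, so $\sigma^*e=-e$.
With real or complex coefficients, the Leray--Hirsch theorem gives
\begin{equation}\label{lh}
H^d(Z)=\wp^*H^d(M)\ \oplus\ e\cdot\wp^*H^{d-2}(M),
\end{equation}
and the two summands are the $+1$ and $-1$ eigenspaces of $\sigma^*$.

\begin{proof}[Proof of Theorem B (i)]
The $\partial\bar\partial$-lemma holds on $Z$ \cite{DGMS}. Thus
$H^d(Z,\C)=\bigoplus H^{p,q}$, where $H^{p,q}$ consists of the classes of
closed $(p,q)$-forms. The class $e$ has type $(1,1)$, being a multiple of
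$c_1(Z)$. The complex-linear map $\sigma^*$ sends $H^{p,q}$ to $H^{q,p}$.

Suppose that $0\neq\alpha\in H^{p,q}$ with $p\neq q$, and choose $d=p+q$ as small
as possible. By (\ref{lh}),
$$\alpha-\sigma^*\alpha=e\beta$$
for some $\beta\in H^{d-2}(Z,\C)$. By minimality, $\beta$ has no component of
type $(r,s)$ with $r\neq s$. The same is then true of $e\beta$. But the
$(p,q)$-component of the left-hand side is $\alpha$, a contradiction. In
particular the odd Betti numbers of $Z$ vanish, and hence so do those of $M$.

Let $\mathcal A$ denote real differential forms. By \cite{DGMS}, the maps
$$(\mathcal A(Z),d)\longleftarrow(\ker d^c,d)\longrightarrow(H_{d^c}(Z),0)$$
are quasi-isomorphisms of differential algebras. Since
$\sigma^*d^c=-d^c\sigma^*$, the involution acts on the whole diagram. Passing to
invariants shows that $\mathcal A(Z)^\sigma$ is formal. By (\ref{lh}),
$\wp^*:\mathcal A(M)\to\mathcal A(Z)^\sigma$ is a quasi-isomorphism, so $M$ is
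formal too.
\end{proof}

For the second part we need the following classification.

\begin{thm}[Wi\'sniewski \cite{W}]\label{wis}
A Fano $(2n+1)$-manifold with $c_1$ divisible by $n+1$ and $b_2\geq2$ is the
product of $\C\PP_n$ with an $(n+1)$-dimensional quadric, or
$\PP(T^*\C\PP_{n+1})$, or the blow-up of $\C\PP_{2n+1}$ along a linear
$\C\PP_{n-1}$.
\end{thm}

\begin{proof}[Proof of Theorem B (ii)]
If $\omega$ is a K\"ahler form on $Z$, then so is $\omega-\sigma^*\omega$. By
(\ref{lh}) its class is a multiple of $e$, and restriction to a fiber shows that
the multiple is positive. Thus $Z$ is Fano, and so $Z$ and $M$ are simply
connected.

\emph{Definiteness.} The $e$-primitive cohomology $P^d$ is $\sigma$-stable, and
contains no non-zero class divisible by $e$. By (\ref{lh}), $\sigma^*$ therefore
acts trivially on it. The Lefschetz decomposition now gives
$$\wp^*H^{2n}(M,\R)=\bigoplus_j e^{2j}P^{2n-4j}.$$
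By part (i), $P^{2n-4j}$ has type $(n-2j,n-2j)$. The Hodge--Riemann relations
say that the summands are orthogonal for the form $\int_Ze\,\alpha\beta$, and that
this form is definite of sign $(-1)^n$ on each. It is twice the intersection
form of $M$.

\emph{The case $b_2(M)>0$.} Theorem \ref{wis} applies, and $b_2(Z)=2$. The map
$-\sigma^*$ preserves the nef cone and fixes $e$, but is not the identity. So
$\sigma$ exchanges the two extremal contractions of $Z$. Their images have the
same dimension only in the second case of the theorem. Hence
$$Z=\{([u],[\phi])\in\PP(W)\times\PP(W^*)\ :\ \phi(u)=0\},\qquad W=\C^{n+2},$$
and $\sigma$ exchanges the two projections.

It follows that
$$\sigma([u],[h(\cdot,v)])=([v],[h(\cdot,u)])$$
for a non-degenerate sesquilinear form $h$. Since $h(u,v)=0$ implies
$h(v,u)=0$, we may rescale $h$ to be Hermitian. It is definite, because a null
vector would give a fixed point of $\sigma$.

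A fiber of $\wp$ is $\sigma$-invariant and has $e$-degree $2$, so it has bidegree
$(1,1)$. Its first projection is a line $\PP(U)$, and it must then be the curve
$$\{([u],[h(\cdot,v)])\ :\ u,v\in U,\ h(u,v)=0\}.$$
These are the twistor lines of $Gr_2(W)$, and so $M$ is the standard
Grassmannian.

\emph{The case $b_2(M)=0$.} Here $\pi_2(M)=H_2(M,\Z)$ is finite. If its order is
odd, then $H^2(M,\Z/2)=0$. As $e$ reduces mod $2$ to $\wp^*w_2(Q)$, the class
$c_1(Z)$ is then divisible by $2n+2$. The Kobayashi--Ochiai theorem \cite{KO}
gives $Z=\C\PP_{2n+1}$. The free involution $\sigma$ comes from a quaternionic
structure on $\C^{2n+2}$, and the fibers of $\wp$ are its invariant lines. Thus
$M=\HH\PP_n$.

\emph{Finiteness.} Fano manifolds of dimension $2n+1$ form a bounded family
\cite{KMM}. A fixed power of the anti-canonical bundle therefore embeds each
$Z$ in projective space, with one of finitely many Hilbert polynomials. The
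natural lift of $\sigma$ to this bundle makes the embedding real.

The fibers of $\wp$ are curves of fixed degree. In view of their normal bundle,
they are smooth real points of the Hilbert scheme of curves in $Z$, at which
that scheme has dimension $4n$. By compactness and invariance of domain, $M$ is
homeomorphic to a connected component of its real locus. These real loci are
fibers of finitely many semi-algebraic maps. By Hardt's triviality theorem
\cite{Ha}, they have only finitely many homeomorphism types, each with finitely
many components.
\end{proof}

\end{document}
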